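# A short proof of the Podestà–Spiro classification of cohomogeneity one Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Spiro classified the compact Kähler manifolds with an ordinary cohomogeneity one action of a semisimple group and a projectable complex structure, and determined which of them are Einstein. We give a short proof of both theorems. The invariants are read off from the moment mapping $\mu$, the manifolds are obtained by gluing two holomorphic vector bundles, and the Einstein equation is solved in the form $\Delta\mu=2\mu$.

## 1. Introduction

A compact group acts with cohomogeneity one when its generic orbits are hypersurfaces. Invariant metrics then depend on one variable, which makes such actions a natural source of non-homogeneous Einstein manifolds. Compact Kähler examples were found by Sakane and Koiso ([Sa], [KS]), and Podestà and Spiro [PS] placed them in a general classification. Our purpose is to give a simpler proof of the two main theorems of [PS].

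Let $G$ be a compact connected semisimple Lie group, and let $\langle\,,\rangle$ be minus the Cartan–Killing form of $\mathfrak g$. Suppose that $G$ acts with cohomogeneity one, by holomorphic isometries, on a compact connected Kähler manifold $(M,g,J)$ with $b_1(M)=0$. Let $G/L$ be a regular orbit.

The action, or the pair $(G,L)$, is *ordinary* if the space $\mathfrak a$ of $\mathrm{Ad}(L)$-fixed vectors in $\mathfrak l^\perp$ is a line. The group $K=N_G(L)^o$ then has Lie algebra $\mathfrak k=\mathfrak l+\mathfrak a$. The complex structure is *projectable* if the CR structure of each regular orbit is $\mathrm{Ad}(K)$-invariant. When both conditions hold, $M$ is called a *compact K.O.P. manifold*.

Suppose that $(G,L)$ is ordinary, that $L\subset K$ and that $G/K$ is a flag manifold. Then $K/L$ is a circle, so $L$ is the kernel of exactly two characters $\chi^{\pm1}$ of $K$. A choice of $\chi$ defines $Z,\zeta\in\mathfrak a$ by
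$$\chi(\exp X)=e^{i\langle Z,X\rangle}\quad(X\in\mathfrak k),\qquad \zeta=Z/\langle Z,Z\rangle .$$
Thus $\exp(s\zeta)\in L$ if and only if $s\in2\pi\mathbb Z$.

Fix a maximal torus $T\subset K$ and regard roots as elements of $\mathfrak t$, so that $[W,E_\alpha]=i\langle\alpha,W\rangle E_\alpha$ for $W\in\mathfrak t$. The components of $\{W\in\mathfrak z(\mathfrak k):C_G(W)=K\}$ are the *$T$-chambers*. They correspond to the invariant complex structures $J_K$ on $G/K$: one has $J_KE_\alpha=iE_\alpha$ for $\alpha$ in the set $R^+_{\mathfrak m}$ of roots which are positive on the chamber.

An *abstract model* is a quintuple $\mathcal K=(G,L,J_K,\ell,f)$, with $G$, $L$, $J_K$ as above and $\ell$, $f$ as follows.

- $\ell\subset\mathfrak z(\mathfrak k)$ is an *admissible segment*. It runs from $Z_1$ to $Z_2=Z_1-CZ$ with $C>0$, so its orientation fixes $\chi$. Its interior lies in the chamber of $J_K$. For $H_i=C_G(Z_i)$, each $H_i/L$ is a sphere. We write its dimension as $2m_i-1$ and call $m_i=1+\dim_{\mathbb C}H_i/K$ the *degree* of $Z_i$.
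- $f\in C^\infty(\mathbb R)$ is an *admissible parametrization*. For some $d>0$, it is even about $0$ and about $d$, and
$$f(0)=0,\qquad f(d)=C,\qquad f'>0\ \text{ on }\ ]0,d[\,,\qquad f''(0)=1=-f''(d).$$

Two models are *equivalent* if they differ by conjugation in $G$ and possibly by *reversal*. Reversal exchanges $Z_1$ and $Z_2$, inverts $\chi$, and replaces $f(t)$ by $C-f(d-t)$.

**Theorem 1.1** ([PS], Theorems 1.2 and 5.2).

1. *Compact K.O.P. manifolds, up to equivariant biholomorphic isometry, correspond bijectively to equivalence classes of abstract models. The realization of $\mathcal K$ has a normal geodesic $\gamma$ with regular stabilizer $L$, along which $J$ induces $J_K$ and the moment mapping is $Z_1-f(t)Z$. Its singular orbits are complex submanifolds $G/H_i$ of real codimension $2m_i$, and $H_i/K\cong\mathbb{CP}^{m_i-1}$.*
2. *The realizations of $\mathcal K$ and $\tilde{\mathcal K}$ are equivariantly diffeomorphic if and only if $(\tilde H_1,\tilde L,\tilde H_2)$ is conjugate to $(H_1,L,H_2)$ or to $(H_2,L,H_1)$.*

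For the second theorem, set
$$Z^\kappa=\sum_{\alpha\in R_{\mathfrak m}^+}\alpha,\qquad P(y)=\prod_{\alpha\in R^+_{\mathfrak m}}\langle\alpha,Z^\kappa-yZ\rangle,\qquad \Theta(y)=-\frac{2}{P(y)}\int_{-m_1}^{y}vP(v)\,dv .$$

**Theorem 1.2** ([PS], Theorem 1.3). *The realization $(M,g,J)$ of $\mathcal K$ satisfies $\mathrm{Ric}=g$ if and only if*

1. $Z_1=Z^\kappa+m_1Z$ *and* $Z_2=Z^\kappa-m_2Z$;
2. $\displaystyle\int_{-m_1}^{m_2}yP(y)\,dy=0$;
3. $\displaystyle t=\int_{-m_1}^{f(t)-m_1}\Theta(y)^{-1/2}\,dy$ *for $0\le t\le d$.*

*An admissible segment satisfying (1) and (2) has exactly one admissible parametrization satisfying (3).*

*The complex manifold $(M,J)$ carries a Kähler metric with $\mathrm{Ric}=g$, invariant or not, if and only if some admissible segment with the same data $L,\chi,J_K,H_1,H_2$ satisfies (1) and (2). This metric is unique up to biholomorphisms. It lies in the Kähler class of the realization if and only if that segment is $\ell$.*

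**Remark 1.3.** We refer to the arXiv version of [PS]. Its statements need the following adjustments, which have been made above.

- There $Z$ has unit length and $f''(0)=1$. By Proposition 3.2, this is consistent only when the weight of $\chi$ has length one, which already fails for $SU(n)$ acting on $\mathbb{CP}^n$. Lengths must be measured in units of that weight. Condition (1) is then (1.3) of [PS]. Condition (3) is (7.12) of [PS], of which (1.5) is a misprinted form.
- The existence proof in [PS] uses that $f'>0$ and that $H_i/L$ is a sphere, while the definition only asks that $H_i/K$ be a projective space. That is not enough: take $G=SU(3)$, $Z_1=0$ and $G/L=S^5/\mathbb Z_2$. The sphere condition is necessary (Proposition 3.2) and gives the projective space (Lemma 4.1). The other conditions of [PS], that $H_1\cap H_2=K$ and that $G/K\to G/H_i$ be holomorphic, follow from the position of $\ell$ in the chamber.
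- Rescaling the metric changes $\ell$ but not $(M,J)$, and automorphisms move the Einstein metric. This accounts for the wording of the last paragraph of Theorem 1.2.

Our notion of ordinary action is Definition 2.3 of [PS]. The correspondence preserves $(G,L)$, so it also covers the narrower Lie algebra version in the introduction of [PS]. It is natural in $G$, so automorphisms of $G$ may be allowed in the equivalences on both sides.

**Remark 1.4.** The proof in [PS] uses Borel's list of transitive actions on spheres, Verdiani's smoothness criterion, a computation of the Nijenhuis tensor, O'Neill's formulae for two submersions and the DeTurck–Kazdan theorem. Dancer and Wang [DW] treated the Einstein equation in parallel. The closest simplification we know is by Alekseevsky and Zuddas [AZ], for one singular orbit. They describe the bundles $G\times_HV$ by painted Dynkin diagrams, keep Verdiani's conditions, and compute the Ricci form in holomorphic coordinates. The existence criterion is also a special case of Delcroix's much deeper theorem on spherical varieties [De]. None of these tools is used here.

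The ingredients below are classical, and our contribution is to combine them so that these computations and case lists are not needed. The segment $\ell$, and the use of a minimum of $|\hat X|^2$ in Proposition 3.2, come from [PS]. The complex manifolds go back to [HS] and [KS]. The form (4.2) is a Calabi ansatz (see [KS], [HwS]), and the radial coordinate (4.1) is Sakane's [Sa]. The equation $\Delta\mu=2\mu$ is Matsushima's eigenvalue theorem [Ma] in the form given by Futaki [Fu]; see [LS] for the toric case and [PS1] for a related computation on toric bundles.

## 2. Basic facts on cohomogeneity one Kähler manifolds

### 2.1 Normal geodesics

We write $\hat X$ for the vector field induced by $X\in\mathfrak g$, and put $\omega=g(J\cdot,\cdot)$ and $\rho=\mathrm{Ric}(J\cdot,\cdot)$.

We recall the standard consequences of the slice theorem ([Br], [AA]). Since $b_1(M)=0$, the orbit space is a closed interval. There is a unit speed geodesic $\gamma:\mathbb R\to M$, orthogonal to the orbits, such that $\gamma|_{[0,d]}$ meets each orbit once. It is unique up to $G$ and $t\mapsto d-t$.

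The points $\gamma_t$ with $0<t<d$ have a common stabilizer $L$, and $M_{\rm reg}=G/L\times\,]0,d[$. The stabilizer of $\gamma_0$ is transitive on the unit sphere normal to its orbit, with isotropy group $L$ at $\gamma'_0$. The same holds at $\gamma_d$.

### 2.2 The moment mapping and flag manifolds

As $G$ is semisimple, there is a unique equivariant $\mu:M\to\mathfrak g$ with $d\langle\mu,X\rangle=\omega(\hat X,\cdot)$ (see [GS]). Equivariance gives
$$\omega(\hat X,\hat Y)=\langle\mu,[X,Y]\rangle .\tag{2.1}$$
This identity determines $\mu$, because $[\mathfrak g,\mathfrak g]=\mathfrak g$.

We also need some standard facts on flag manifolds (see [Be], Chapter 8). Each centralizer $C_G(W)$, $W\in\mathfrak g$, is connected. Given $(G/K,J_K)$, the space $\mathfrak m=\mathfrak k^\perp$ is the sum of the real root planes $\mathfrak m_\alpha$, $\alpha\in R_{\mathfrak m}^+$, which are pairwise inequivalent $T$-modules. For $W\in\mathfrak t$ and $X\in\mathfrak m_\alpha$,
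$$[W,X]=\langle\alpha,W\rangle J_KX,\qquad [X,J_KX]=\langle X,X\rangle\,\alpha .\tag{2.2}$$
As a complex manifold $G/K=G^{\mathbb C}/Q$, where $Q$ is the parabolic subgroup with Lie algebra $\mathfrak k^{\mathbb C}+\sum_{\alpha\in R_{\mathfrak m}^+}\mathbb CE_{-\alpha}$.

Each $W\in\mathfrak z(\mathfrak k)$ defines a closed invariant form $\omega_W$ on $G/K$, with $\omega_W(\hat X,\hat Y)=\langle W,[X,Y]\rangle$ at the origin. Let $W$ lie in the closure of the chamber, and put $H=C_G(W)$. Then $G/H$ is simply connected, and it is the quotient of $G^{\mathbb C}$ by a parabolic subgroup containing $Q$, with Levi factor $H^{\mathbb C}$. The form $\omega_W$ is the pull-back of a Kähler form on $G/H$, whose cohomology class determines $W$ in $\mathfrak z(\mathfrak h)$.

## 3. The invariants of a K.O.P. manifold

Let $M$ be a compact K.O.P. manifold, and write $\mu_t=\mu(\gamma_t)$, $Z_1=\mu_0$ and $Z_2=\mu_d$.

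### 3.1 The regular orbits

**Proposition 3.1.** *For $0<t<d$ we have $C_G(\mu_t)=K\supset L$. Let $J_K$ correspond to the chamber containing these $\mu_t$. For one choice of $\chi$, the smooth function $f(t)=\langle Z_1-\mu_t,\zeta\rangle$ has $f'>0$ on $]0,d[$, and at $\gamma_t$*
$$\mu_t=Z_1-fZ,\qquad \hat\zeta=f'J\gamma',\qquad J\hat X=\widehat{J_KX}\quad(X\in\mathfrak m).\tag{3.1}$$
*Moreover, for $X=s\zeta+\sum X_\alpha$ with $X_\alpha\in\mathfrak m_\alpha$,*
$$|\hat X|^2=s^2f'^2+\sum_{\alpha\in R_{\mathfrak m}^+}\langle\alpha,Z_1-fZ\rangle\langle X_\alpha,X_\alpha\rangle .\tag{3.2}$$

*Proof.* The vector $J\gamma'_t$ is tangent to the orbit and fixed by $L$, so it spans $\hat{\mathfrak a}$. By (2.1), $X$ commutes with $\mu_t$ if and only if $J\hat X$ is normal to the orbit, that is, $X\in\mathfrak l+\mathfrak a$. Hence the connected group $C_G(\mu_t)$, which contains $L$, equals $K$.

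Choose $\chi$ so that $\hat\zeta=a(t)J\gamma'$ with $a>0$. The definition of $\mu$ gives
$$\langle\mu_t',X\rangle=-g(\hat X,J\gamma').$$
Thus $\mu_t'$ is orthogonal to $\mathfrak l$. It is also fixed by $L$, so it is a multiple of $Z$. Taking $X=\zeta$ gives $\mu_t'=-aZ$, so $f'=a$. Taking $X\in\mathfrak m$ shows that $\hat{\mathfrak m}$ is orthogonal to $J\gamma'$.

Therefore $\hat{\mathfrak m}$ is the CR distribution, and $J\hat X=\widehat{J_tX}$ for a complex structure $J_t$ on $\mathfrak m$. By projectability $J_t$ commutes with $T$, so $J_t=\pm J_K$ on each $\mathfrak m_\alpha$. By (2.1),
$$g(\hat X,\hat Y)=\langle[\mu_t,X],J_tY\rangle\qquad(X,Y\in\mathfrak m).$$
By (2.2), positivity of $g$ forces every sign to be $+$, and (3.2) follows. ∎

### 3.2 The singular orbits

**Proposition 3.2.** *The stabilizers of $\gamma_0$ and $\gamma_d$ are $H_1=C_G(Z_1)$ and $H_2=C_G(Z_2)$, and $(G,L,J_K,[Z_1,Z_2],f)$ is an abstract model.*

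*Proof.* Reversing $\gamma$ reverses the data, so it suffices to work at $t=0$. Let $G_0$ be the stabilizer of $\gamma_0$. By equivariance $G_0\subset H_1$.

We claim that $f'(0)=0$. Suppose first that $\langle\alpha,Z_1\rangle=0$ for some $\alpha\in R^+_{\mathfrak m}$, so that $\langle\alpha,Z\rangle\neq0$. For a unit vector $X\in\mathfrak m_\alpha$, the smooth non-negative function $|\hat X|^2(\gamma_t)$ equals $-\langle\alpha,Z\rangle f(t)$ on $[0,d]$. It has a minimum at $0$, and so $f'(0)=0$. If there is no such root, then $G_0\subset H_1=K$. An element of $G_0$ which reverses $\gamma_0'$ then fixes $\zeta$, so $f$ is even, and again $f'(0)=0$.

Now (3.2) at $t=0$ shows that $\hat X$ vanishes at $\gamma_0$ exactly when $X\in\mathfrak h_1$. Since $H_1$ is connected, $G_0=H_1$. In particular $H_1/L$ is a sphere.

Differentiating $\hat\zeta=f'J\gamma'$ at $0$ gives $\nabla_{\gamma_0'}\hat\zeta=f''(0)J\gamma'_0$. Hence $\exp(s\zeta)$ multiplies $\gamma_0'$ by $e^{isf''(0)}$. It fixes $\gamma_0'$ exactly when it lies in $L$, that is, when $s\in2\pi\mathbb Z$. Since $f''(0)\ge0$, we get $f''(0)=1$. Finally, $\exp(\pi\zeta)$ reverses $\gamma$ and fixes $\zeta$, so $f$ is even. ∎

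The uniqueness of $\gamma$ and $\mu$ shows that the equivalence class of this model depends only on the class of $M$.

## 4. Realization of the abstract models: proof of Theorem 1.1

Fix a model $\mathcal K$. Let $Q_i\supset Q$ be the parabolic subgroup with $G^{\mathbb C}/Q_i=G/H_i$, and extend $\chi$ holomorphically to $Q\to\mathbb C^*$.

### 4.1 The complex manifold

**Lemma 4.1.** *Let $V_1$ be the irreducible unitary $H_1$-module with extreme weight $\chi|_T$, and let $e_1$ be a unit vector of that weight. Extend the action holomorphically to $Q_1$, with the unipotent radical acting trivially. Then the stabilizer of $\mathbb Ce_1$ in $Q_1$ is $Q$, which acts on it by $\chi$. Moreover $\dim_{\mathbb C}V_1=m_1$, and $H_1$ is transitive on the unit sphere of $V_1$, with stabilizer $L$ at $e_1$.*

*Proof.* For a root $\beta$ of $H_1$, the vector $e_1$ is killed by $E_\beta$ exactly when $\langle\beta,Z\rangle\ge0$. The roots of $K$ are orthogonal to $Z$. If $\alpha\in R_{\mathfrak m}^+$ is a root of $H_1$, then $\langle\alpha,Z\rangle<0$, because $\alpha$ vanishes at $Z_1$ and is positive inside $\ell$. This gives the first assertion.

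The orbit $Y=H_1[e_1]=Q_1/Q$ is therefore a complex submanifold of $\mathbb P(V_1)$ of dimension $m_1-1$. Its preimage in the unit sphere is $H_1e_1=H_1/L\cong S^{2m_1-1}$. By the Gysin sequence of this circle bundle, the $(m_1-1)$-th power of the hyperplane class generates $H^{2m_1-2}(Y;\mathbb Z)$. So $Y$ has degree one, and hence is a linear subspace. By irreducibility, $Y=\mathbb P(V_1)$. ∎

The reversed model gives in the same way $(V_2,e_2)$, with $\chi^{-1}$ in place of $\chi$. Consider the Hermitian holomorphic vector bundles
$$M_i=G^{\mathbb C}\times_{Q_i}V_i=G\times_{H_i}V_i\longrightarrow G/H_i .$$
In each of them, the complement of the zero section is the orbit $G^{\mathbb C}[1,e_i]=G^{\mathbb C}/\ker\chi$. Let $M$ be the result of gluing $M_1$ and $M_2$ along this common orbit. Explicitly, $[x,re_1]$ is identified with $[x,r^{-1}e_2]$ for $x\in G$ and $r>0$.

The norm of $M_1$ extends to a continuous function $r:M\to[0,\infty]$. Two points are either separated by $r$ or lie in the same $M_i$, so $M$ is Hausdorff. The sets $\{r\le1\}$ and $\{r\ge1\}$ are compact disc bundles. Thus $M$ is a compact complex manifold, and it depends only on $L,\chi,J_K,H_1,H_2$. It is simply connected, because $M_1$ is and $M\setminus M_1$ has real codimension at least two.

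We have $M_{\rm reg}=G/L\times\,]0,\infty[$. Each $E_{-\alpha}$ with $\alpha\in R^+_{\mathfrak m}$ lies in the Lie algebra of $\ker\chi$. Hence at the points $[1,re_1]$,
$$J(r\partial_r)=\hat\zeta,\qquad J\hat X=\widehat{J_KX}\quad(X\in\mathfrak m).$$

### 4.2 The Kähler form

Since $f'$ has simple zeros at $0$ and $d$, the formula
$$\log r=\int_{d/2}^{t}\frac{du}{f'(u)}\tag{4.1}$$
defines a coordinate $t\in\,]0,d[$, with $f'\partial_t=r\partial_r$. Put $d^cu=-du\circ J$ and $\theta=d^c\log r$. The invariant form $\theta$ vanishes on $\partial_r$, and $\theta(\hat X)=\langle Z,X\rangle$ at $[1,re_1]$. The Maurer–Cartan equation therefore gives $d\theta=-\omega_Z$. On $M_{\rm reg}$ define
$$\omega=\omega_{Z_1}+d(f\theta)=f'\,dt\wedge\theta+\omega_{Z_1-fZ}.\tag{4.2}$$

**Proposition 4.2.** *The form $\omega$ extends to an invariant Kähler form on $M$, which makes $M$ a K.O.P. manifold with model $\mathcal K$.*

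*Proof.* The first expression in (4.2) is closed. By (2.2), the second is the fundamental form of the Hermitian metric which is given by (3.2) on the orbits and has $\partial_t$ as unit normal. So $\omega$ is Kähler on $M_{\rm reg}$.

Near $t=0$ the function $1/f'-1/t$ is smooth and odd. Hence $r=te^{u(t)}$ with $u$ smooth and even. It follows that $f$ is a smooth even function of $r$, with a non-degenerate zero at $r=0$. By Whitney's theorem [Wh], a smooth even function of $r$ is a smooth function of $r^2$. So $f=r^2F(r^2)$ with $F$ smooth and $F(0)>0$, and
$$f\theta=\tfrac12F(r^2)\,d^cr^2$$
is smooth on $M_1$.

The form $\omega_{Z_1}$ is pulled back from a Kähler form on $G/H_1$, so $\omega$ is smooth on $M_1$. At the zero section it equals $\omega_{Z_1}+\frac12F(0)\,dd^cr^2$. There the first term is positive on the tangent space of the zero section and has the fibre as kernel. The second term is positive on the fibre and has that tangent space as kernel. So $\omega$ is Kähler on $M_1$.

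We also have $\omega=\omega_{Z_2}+d\big((C-f)(-\theta)\big)$, which is (4.2) for the reversed model. Hence $\omega$ is Kähler on $M_2$ too.

By construction, the action is ordinary, $J$ is projectable, and $\gamma_t=[1,r(t)e_1]$ is a normal geodesic. By (2.1) and (4.2), $\mu(\gamma_t)=Z_1-fZ$. ∎

### 4.3 Proof of Theorem 1.1

(1) By Propositions 3.2 and 4.2, it remains to show that any K.O.P. manifold $\tilde M$ with model $\mathcal K$ is equivalent to the manifold $M$ just constructed. The stabilizers along the normal geodesics agree, so
$$x\gamma_t\longmapsto x\tilde\gamma_t\qquad(x\in G,\ 0\le t\le d)$$
is an equivariant homeomorphism $M\to\tilde M$. By (3.1) and (3.2), it is a holomorphic isometry off the two zero sections. By Riemann's extension theorem it is holomorphic everywhere, and being bijective it is biholomorphic. It is an isometry by continuity. The description of the singular orbits follows from Lemma 4.1.

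(2) As a smooth $G$-manifold, $M$ is built from the real modules $V_i$ and the vectors $e_i$. These are determined by $H_i$ and $\chi$. The group $L$ determines $\chi$ up to inversion, which only replaces the $V_i$ by their complex conjugates. So the triple $(H_1,L,H_2)$ determines the $G$-manifold.

Conversely, let $\Psi:M\to\tilde M$ be an equivariant diffeomorphism. After conjugating $\tilde{\mathcal K}$, we may assume that $\Psi(\gamma_{d/2})$ lies on $\tilde\gamma(]0,\tilde d[)$, so that $\tilde L=L$. The set $K\cdot\gamma(]0,d[)$ is a connected component of the set of points with stabilizer $L$, so $\Psi$ maps it onto its analogue in $\tilde M$. Its closure adds just the two points $\gamma_0$ and $\gamma_d$, since $K$ fixes them. Hence $\Psi$ maps $\{\gamma_0,\gamma_d\}$ onto $\{\tilde\gamma_0,\tilde\gamma_{\tilde d}\}$, and $\{H_1,H_2\}=\{\tilde H_1,\tilde H_2\}$. ∎

## 5. The Ricci form of a realization

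Let $\Delta$ be the non-negative Laplacian, applied to $\mu$ componentwise.

**Lemma 5.1.** *We have $\rho(\hat X,\cdot)=\frac12\,d\langle\Delta\mu,X\rangle$. Moreover $\mathrm{Ric}=g$ if and only if $\Delta\mu=2\mu$.*

*Proof.* The function $u=\langle\mu,X\rangle$ has gradient $J\hat X$. The Killing field $\hat X$ satisfies $\nabla^*\nabla\hat X=\mathrm{Ric}(\hat X)$, and $J$ is parallel and commutes with $\mathrm{Ric}$. So Bochner's formula gives
$$\operatorname{grad}\Delta u=(\nabla^*\nabla+\mathrm{Ric})J\hat X=2\,\mathrm{Ric}(J\hat X),$$
which is the first claim.

If $\rho=\omega$, then $\Delta\mu-2\mu$ is constant and equivariant, hence zero. Conversely, if $\Delta\mu=2\mu$, then at each regular point the kernel of the 2-form $\rho-\omega$ contains a hyperplane, so $\rho=\omega$. ∎

**Lemma 5.2.** *Put $\Pi(t)=\prod_{\alpha\in R_{\mathfrak m}^+}\langle\alpha,\mu_t\rangle$. For $0<t<d$,*
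$$\tfrac12\Delta\mu(\gamma_t)=Z^\kappa+h(t)Z,\qquad h=\frac{(f'^2\Pi)'}{2f'\Pi}.\tag{5.1}$$
*Moreover $h\to m_1$ as $t\to0$, and $h\to-m_2$ as $t\to d$.*

*Proof.* By (3.2), the volume density of the orbits is $v=f'\Pi$. So the radial part of $\Delta\mu$ is $-v^{-1}(v\mu_t')'=2hZ$.

For the part along the orbit, choose $X_j$ in $\mathfrak a$ and in the planes $\mathfrak m_\alpha$ so that the $\hat X_j$ form an orthonormal basis of its tangent space at $\gamma_t$. For $X=X_j$ and any $Y\in\mathfrak g$, Killing's equation gives
$$g(\nabla_{\hat X}\hat X,\hat Y)=g(\widehat{[Y,X]},\hat X).$$
By (3.2), at $\gamma_t$ this is a multiple of $\langle[Y,X],X\rangle=0$. So the Laplacian of the orbit contributes
$$-\sum_j\hat X_j\hat X_j\mu=-\sum_j[X_j,[X_j,\mu_t]].$$
The term from $\mathfrak a$ vanishes. If $X_j\in\mathfrak m_\alpha$, then $\langle\alpha,\mu_t\rangle\langle X_j,X_j\rangle=1$, and (2.2) gives $-[X_j,[X_j,\mu_t]]=\alpha$. Each root occurs twice, which proves (5.1).

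Finally, $h=f''+f'\Pi'/(2\Pi)$. Exactly $m_1-1$ factors of $\Pi$ vanish at $t=0$, each to second order. Hence $h\to1+(m_1-1)=m_1$. The other end is similar. ∎

## 6. The Kähler–Einstein models: proof of Theorem 1.2

*The criterion.* By Lemmas 5.1 and 5.2, $\mathrm{Ric}=g$ if and only if
$$Z_1-fZ=Z^\kappa+hZ\qquad\text{on }\ ]0,d[\,.\tag{6.1}$$
Letting $t$ tend to $0$ and to $d$ gives (1).

Assume (1), and put $y=f-m_1$. Then $y$ runs from $-m_1$ to $m_2$, and $\Pi=P(y)$. Equation (6.1) becomes $h=-y$, that is,
$$\big(y'^2P(y)\big)'=-2yP(y)\,y'.$$
Since $y'(0)=0$, this is equivalent to
$$y'^2P(y)=-2\int_{-m_1}^{y}vP(v)\,dv .\tag{6.2}$$
At $t=d$ this gives (2), and separating variables gives (3). Conversely, differentiating (3) gives (6.2).

*The parametrization.* Let an admissible segment satisfy (1) and (2). Then $P>0$ on $]-m_1,m_2[$. The right side of (6.2) vanishes at both ends, increases for $y<0$ and decreases for $y>0$. Hence $\Theta>0$ on $]-m_1,m_2[$.

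The polynomial $P$ vanishes to order $m_1-1$ at $-m_1$ and to order $m_2-1$ at $m_2$. Comparing leading terms shows that the rational function $\Theta$ is regular at both ends, with
$$\Theta(-m_1)=\Theta(m_2)=0,\qquad \Theta'(-m_1)=2,\qquad\Theta'(m_2)=-2 .$$
Let $y(t)$ solve the non-singular initial value problem
$$y''=\tfrac12\Theta'(y),\qquad y(0)=-m_1,\qquad y'(0)=0 .$$
Then $y'^2=\Theta(y)$, so $y$ stays in $[-m_1,m_2]$ and is smooth on $\mathbb R$. We have $y''(0)=1$, and $y'>0$ until $y$ reaches $m_2$ at the finite time $d=\int_{-m_1}^{m_2}\Theta^{-1/2}dy$. There $y'=0$ and $y''=-1$. By uniqueness of solutions, $y$ is even about $0$ and about $d$. So $f=y+m_1$ is admissible and satisfies (3), which determines it.

*The complex manifold.* By §4.1, admissible segments with the same data $L,\chi,J_K,H_1,H_2$ give the same $(M,J)$. If one of them satisfies (1) and (2), we obtain a Kähler–Einstein metric on $(M,J)$.

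Conversely, let $\tilde g$ be a Kähler–Einstein metric on $(M,J)$ with constant $1$. By the theorem of Matsushima and Calabi ([Ma], [Ca]), the identity component of its isometry group is a maximal compact subgroup of $\mathrm{Aut}(M,J)^o$. Every compact subgroup of a connected Lie group is conjugate into a given maximal compact subgroup. After applying an element of $\mathrm{Aut}(M,J)^o$, we may therefore assume that $\tilde g$ is $G$-invariant. (These two facts are needed only for non-invariant metrics.)

The K.O.P. conditions involve only the action and $J$, so $(M,\tilde g,J)$ is K.O.P. By Proposition 3.1, the normal direction at $\gamma_t$ is $J\hat{\mathfrak a}$ for both metrics. Hence $\gamma|_{[0,d]}$, reparametrized, is a normal geodesic for $\tilde g$, and the model of $\tilde g$ has the same $L,\chi,J_K,H_1,H_2$. Its segment $\tilde\ell$ satisfies (1) and (2). Conditions (1) and (3) determine this model, so Theorem 1.1 shows that $\tilde g$ is unique up to biholomorphisms.

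Finally, suppose that $\tilde\ell=\ell$. The two forms given by (4.2) then differ by $d((\tilde f-f)\theta)$, where $f$ and $\tilde f$ are regarded as functions of $r$. The form $(\tilde f-f)\theta$ is smooth on $M$ by the proof of Proposition 4.2, so $[\tilde\omega]=[\omega]$. Conversely, if $[\tilde\omega]=[\omega]$, restriction to $G/H_i$ gives $[\omega_{\tilde Z_i}]=[\omega_{Z_i}]$. Hence $\tilde Z_i=Z_i$ and $\tilde\ell=\ell$. ∎
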